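# Balancing Covariates with Arbitrary Convex Criteria in Survey Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Rejective sampling and rerandomization condition a design on an event of covariate balance. Existing design-based theory approximates the probability of that event with an additive error. It therefore breaks down when the event is rare, as it is once the number of covariates $J$ far exceeds the logarithm of the sample size $n$. We prove a central limit theorem with *relative* error for stratified sampling without replacement. It covers symmetric convex acceptance regions of arbitrary shape, arbitrary strata, vanishing sampling fractions and exponentially small acceptance probabilities. For units of comparable leverage, it validates the Gaussian theory of two-stage survey experiments under every criterion with inradius bounded below, provided that $J=o(n^{1/3})$ up to a logarithmic factor. The exponent $1/3$ is sharp. When $J^3/n\to\infty$, the common rule that all $t$-statistics be small can multiply the mean squared error by a factor of order $(J^3/n)^{1/2}$ and drive the coverage of the usual confidence interval to zero. Softening the boundary of the acceptance region restores the theory up to $J=o(n^{1/2})$, again up to a logarithmic factor.

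## 1 Introduction

A survey experiment draws a sample from a target population and then randomizes treatment within the sample. Either step can leave covariates imbalanced. Rejective sampling (Fuller, 2009) and rerandomization (Morgan and Rubin, 2012) repeat the offending step until a balance criterion is met.

The design-based theory of these methods was developed for the Mahalanobis distance. Li, Ding and Rubin (2018) treated one-stage experiments, Yang, Qu and Li (2023) survey experiments, and Wang, Wang and Liu (2023) stratified experiments. Tian, Ren and Ma (2026) combined all three tools in the stratified rejective sampling and rerandomized (SRSRR) experiment, and pointed to more general criteria as a further direction. Practitioners often inspect a balance table of $t$-statistics instead (Bruhn and McKenzie, 2009). Zhao and Ding (2024) studied such rules, and Schindl and Branson (2024) studied general quadratic forms.

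These limit theories keep the number of covariates and the thresholds fixed. However, a fixed tolerance for each of $J$ uncorrelated covariates is met with probability about $e^{-cJ}$. Wang and Li (2022) allowed the Mahalanobis threshold and $J$ to vary, but their acceptance probability must dominate the error in a Berry–Esseen bound. The full precision gain is then generally limited to $J=o(\log n)$. Better bounds of the same type cannot remove this limit. The bounds over convex sets of Bentkus (2003) and Fang and Koike (2024), and the recent dimension-free bounds of Ling (2026) and Zhilova (2026), are all additive and of order at least $n^{-1/2}$. Meanwhile, Markov chain samplers are making stringent criteria practical (Lu, Zhang and Zhu, 2026).

Our first contribution is a Gaussian approximation whose error is proportional to the acceptance probability (Theorem 1). The shape of the acceptance region enters through one quantity, the fraction of accepted Gaussian draws that lie near its boundary. From it we obtain the asymptotic distribution of the difference-in-means estimator, and valid confidence intervals, for SRSRR with general convex criteria (Theorem 2).

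Our second contribution is to show that the boundary condition reflects a real obstruction (Theorem 3). In the Gaussian limit, a symmetric convex criterion can never reduce precision. In a finite population with $J\gg n^{1/3}$, a balance table can reduce it without bound. Thus $n^{1/3}$ is the threshold for validity over all convex criteria, up to a logarithmic factor.

The proof has two parts. The first replaces random signs by Gaussian variables, using log-concavity of the test function to control the direction of each error. It smooths the acceptance region only at the scale of a single unit, up to a logarithm, and this is what gives the sharp exponent. The second part is a local limit theorem for the resulting Gaussian mixture. We borrow the classical convex comparison of signs and Gaussians (Ledoux and Talagrand, 1991), the zero-bias identity (Goldstein and Reinert, 1997), and the inductive method of Barvinok (2016) for excluding complex zeros. The Fourier step is in the spirit of Barvinok and Hartigan (2010) and Kuperberg, Lovett and Peled (2017).

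## 2 Stratified rejective sampling and rerandomization

### 2.1 Stratified survey experiment

A population of $N$ units is divided into strata. Stratum $[k]$ has $N_k$ units and weight $\Pi_k=N_k/N$. Unit $i$ has fixed potential outcomes $Y_i(1),Y_i(0)$ and fixed covariates $W_i\in\mathbb R^{J_1}$ and $X_i\in\mathbb R^{J_2}$. Put $J=J_1+J_2\ge1$. The estimand $\tau$ is the population mean of $\tau_i=Y_i(1)-Y_i(0)$.

In the stratified randomized survey experiment (SRSE), a simple random sample of $n_k$ units is drawn independently from each stratum. These units form the sample $\mathcal S$, of size $n$. Within stratum $k$, they are split at random into treated and control groups of sizes $n_{k1},n_{k0}\ge2$. With bars denoting group, sample and stratum means, define
$$
\hat\tau=\sum_k\Pi_k(\bar Y_{k1}-\bar Y_{k0}),\quad
\hat\tau_X=\sum_k\Pi_k(\bar X_{k1}-\bar X_{k0}),\quad
\hat\delta_W=\sum_k\Pi_k(\bar W_{k\mathcal S}-\bar W_k).
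$$
Let $V$ be the covariance matrix of $\sqrt n(\hat\tau-\tau,\hat\tau_X,\hat\delta_W)$ under SRSE. We assume that its diagonal blocks $V_{\tau\tau},V_{XX},V_{WW}$ are invertible. Put
$$
\hat V_{XX}=n\operatorname{cov}(\hat\tau_X\mid\mathcal S),\qquad
\hat V_{\tau\tau}=n\sum_k\Pi_k^2\Big(\frac{s_{k1}^2}{n_{k1}}+\frac{s_{k0}^2}{n_{k0}}\Big),
$$
where $s_{kt}^2$ is the sample variance of the outcomes in group $t$ of stratum $k$. Under SRSE, $E\hat V_{\tau\tau}\ge V_{\tau\tau}$.

### 2.2 Acceptance rules

A *rule* is an even log-concave function $g:\mathbb R^d\to[0,1]$ with $g(0)=1$. We consider two kinds.

- A *hard* rule is the indicator of a closed symmetric convex set $\mathcal A$ with nonempty interior. Balls give the Mahalanobis criterion and ellipsoids give other quadratic forms. Intersections of slabs give balance tables.
- An *$h$-soft* rule has $\log g$ Lipschitz with constant $1/h$. An example is $g(x)=\exp\{-\operatorname{dist}(x,\mathcal A)/h\}$.

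Given rules $g_S$ and $g_T$, the SRSRR experiment has two stages. First, it draws samples until one is accepted, accepting each with probability $g_S(\sqrt nV_{WW}^{-1/2}\hat\delta_W)$. Second, it draws assignments for that sample until one is accepted, accepting each with probability $g_T(\sqrt n\hat V_{XX}^{-1/2}\hat\tau_X)$. Any convention may be used if a stage is undefined; this event will have vanishing probability.

Let $G$ be a standard Gaussian vector, with law $\gamma$ and density $\varphi$. Let $L_g$ have density proportional to $g\varphi$. For a convex set $A$, let $A^h$ be its closed $h$-neighborhood, and let $A^{-h}$ be the set of centers of closed balls of radius $h$ contained in $A$. The *boundary fraction* of a hard rule is
$$
\omega(h)=\operatorname{pr}(G\notin\mathcal A^{-h}\mid G\in\mathcal A).
$$

## 3 Design-based asymptotic theory

### 3.1 Relative approximation under stratified sampling

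Each stage of the experiment is a stratified simple random sample. Attach to unit $i$ a vector $a_i\in\mathbb R^d$, with $\sum_{i\in[k]}a_i=0$ in every stratum, and let $U=\sum_{i\in\mathcal S}a_i$. Suppose that $\operatorname{cov}(U)=I_d$ and that $|a_i|\le s$ for all $i$. The stratum sizes and sampling fractions are arbitrary. Write
$$
\ell=\log N,\qquad \Delta=s\ell\sqrt d .
$$

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Let $0<h\le1$, and put*
$$
\mathcal E=\begin{cases}\Delta+(s\ell/h)^2+h+\omega(h)&\text{if $g$ is hard},\\ \Delta+(s\ell/h)^{2/3}&\text{if $g$ is $h$-soft}.\end{cases}
$$
*If $\mathcal E\le c$, then $Eg(G)\ge e^{-Cd\ell}$. Moreover, if $H$ is any closed half-space or $\mathbb R^d$, then*
$$
\big|E\{g(U)1_H(U)\}-E\{g(G)1_H(G)\}\big|\le C\,\mathcal E\,Eg(G).
$$

Taking $H=\mathbb R^d$ shows that the acceptance probability is $\{1+O(\mathcal E)\}Eg(G)$. Consequently, the law of every linear function of an accepted $U$ is within $C\mathcal E$, in Kolmogorov distance, of the same function of $L_g$. The error is not divided by the acceptance probability.

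**Corollary 1.** *If $\mathcal A$ contains the centered ball of radius $r$, then Theorem 1 holds with*
$$
\mathcal E=\big\{s\ell d/\min(r,\sqrt d)\big\}^{2/3}.
$$

For units of comparable leverage, $s$ has order $\sqrt{d/n}$. We then obtain the following sufficient conditions.

| Rule | The error vanishes if |
|---|---|
| Any hard rule with inradius bounded below | $d^3\ell^2/n\to0$ |
| Any hard rule with inradius at least of order $\sqrt d$ | $d^2\ell^2/n\to0$ |
| Any $d^{-1/2}$-soft rule | $d^2\ell^2/n\to0$ |

A balance table that bounds each standardized difference by $a$ has inradius $a$, whatever the correlations among the covariates. It falls under the first row.

### 3.2 Asymptotic properties under SRSRR

The largest standardized contribution of one unit is
$$
s_n=\max_{k,\ i\in[k],\ t}\frac{\sqrt n\,\Pi_k}{n_{kt}}\Big\{\frac{|Y_i(t)-\bar Y_k(t)|}{V_{\tau\tau}^{1/2}}+|V_{XX}^{-1/2}(X_i-\bar X_k)|+|V_{WW}^{-1/2}(W_i-\bar W_k)|\Big\}.
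$$
Under Condition 1(i) of Tian, Ren and Ma (2026), $\Pi_k/n_{kt}=O(1/n)$. In that case $s_n=O(\sqrt{J/n})$ whenever the expression in braces is $O(\sqrt J)$.

**Condition 1.** As $n\to\infty$:

(i) $s_n\ell\sqrt J\to0$;

(ii) for some $h_n$ with $h_n/(s_n\ell)\to\infty$, each of $g_S$ and $g_T$ is either $h_n$-soft, or hard with $\omega(h_n)\to0$.

Define $\beta_W=V_{WW}^{-1/2}V_{W\tau}/V_{\tau\tau}^{1/2}$ and $R_W^2=|\beta_W|^2$. Define $\beta_X$ and $R_X^2$ in the same way.

**Theorem 2.** *Under Condition 1 and the SRSRR experiment, the Lévy distance between the laws of $\sqrt n(\hat\tau-\tau)/V_{\tau\tau}^{1/2}$ and*
$$
T_n=\sqrt{1-R_W^2-R_X^2}\;G_0+\beta_W^{\rm T}L_{g_S}+\beta_X^{\rm T}L_{g_T}
$$
*tends to zero. Here $G_0$ is standard normal and the three terms are independent.*

For fixed $J$ and two Mahalanobis rules, $T_n$ is the convolution found by Tian, Ren and Ma (2026). Theorem 2 also covers rules so stringent that $\operatorname{cov}(L_g)$ tends to zero in operator norm at both stages. For such rules, $\operatorname{var}(T_n)=1-R_W^2-R_X^2+o(1)$, the value under perfect balance.

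**Corollary 2.** *For all $x\ge0$, $\operatorname{pr}(|T_n|\le x)\ge\operatorname{pr}(|G_0|\le x)$. Under Condition 1, the interval $\hat\tau\pm q_{1-\alpha/2}(\hat V_{\tau\tau}/n)^{1/2}$ has asymptotic coverage at least $1-\alpha$ under SRSRR, where $q_{1-\alpha/2}$ is the standard normal quantile.*

### 3.3 Failure beyond the threshold

Let $t_j$ be the $j$th coordinate of $\hat\delta_W$ divided by its standard deviation under SRSE.

**Theorem 3.** *Fix $a>0$, and let $J=J_n$ satisfy $J/n\to0$ and $J^3/n\to\infty$. There are stratified survey experiments with $J$ covariates and sample size $\{1+o(1)\}n$ such that:*

*(i) all sampling and treated proportions equal $1/2$, $s_n=O(\sqrt{J/n})$, and $R_W^2\to0$;*

*(ii) under rejective sampling by the rule $\max_j|t_j|\le a$, there is $c_a>0$ such that*
$$
\operatorname{pr}\big\{\sqrt n\,|\hat\tau-\tau|/V_{\tau\tau}^{1/2}\ge c_a(J^3/n)^{1/4}\big\}\to1;
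$$

*(iii) under that rule, the coverage of the interval in Corollary 2 tends to zero.*

The Gaussian theory predicts a standard normal limit in this example. Instead, rejective sampling raises the mean squared error by a factor at least of order $(J^3/n)^{1/2}$.

The mechanism is as follows. Each covariate imbalance lies close to a lattice, and a large estimation error shifts it slightly. The shift lets one more lattice point pass each of the $J$ tests. These small gains multiply and outweigh the rarity of a large error.

## 4 Discussion

For units of comparable leverage and a fixed threshold, a balance table obeys the Gaussian theory when $J^3\ell^2/n\to0$, and need not obey it when $J^3/n\to\infty$. Between $n^{1/3}$ and $n^{1/2}/\ell$, the failure is caused by the hard boundary and disappears when the rule is softened. This is a reason to prefer soft rules, or regions with a large inradius, when many covariates are balanced.

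We have not closed the logarithmic gap. We do not claim that $n^{1/2}$ is optimal for soft rules or for ellipsoids. Our results concern the exact SRSRR distribution, and give no bound on the cost of sampling from it.

# Supplementary Material

Section A contains auxiliary results. Section B proves the theorems and corollaries.

## A Auxiliary results

We write $c,C$ for positive absolute constants and $\|\cdot\|$ for the operator norm. For complex vectors, $z\cdot y=\sum_jz_jy_j$. We use four published facts.

- **(F1)** Marginals of log-concave functions are log-concave (Prékopa, 1973).
- **(F2)** Suppose a law has density $e^{-v}$, where $v(x)-\alpha|x|^2/2$ is convex. Then $\operatorname{var}(\psi)\le\alpha^{-1}E|\nabla\psi|^2$ for all Lipschitz or smooth $\psi$ (Brascamp and Lieb, 1976).
- **(F3)** Consider a sum of independent positive semidefinite $d\times d$ matrices of norm at most $s^2$, whose mean has spectrum in $[\mu_-,\mu_+]$. The sum has spectrum in $[\mu_-/2,2\mu_+]$, except with probability at most $2de^{-\mu_-/(8s^2)}$ (Tropp, 2012).
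- **(F4)** The norm of a multilinear form on a product of complex spaces $L^{q_1},\dots,L^{q_r}$ is log-convex in $(1/q_1,\dots,1/q_r)$ (Bergh and Löfström, 1976, Section 4.4).

Throughout Section A, $\Delta$ is below a small absolute constant. Since $d=E|U|^2\le Ns^2$, the population is large and $\log(1/s)\le\ell$. Also $d\ell\le\Delta^2/s^2$, so factors $e^{Cd\ell}$ can be absorbed into $e^{-c/s^2}$.

### A.1 Random pairs

We may assume that $n_k\le N_k/2$. Otherwise, replace the sample in stratum $k$ by its complement and $a_i$ by $-a_i$. Draw $2n_k$ distinct units from stratum $k$ in random order, and group them into $n_k$ ordered pairs. For a pair $p=(i,j)$, put
$$
m_p=\frac{a_i+a_j}2,\quad D_p=\frac{a_i-a_j}2,\qquad M=\sum_pm_p,\quad \Gamma=\sum_pD_pD_p^{\rm T}.
$$
Swapping the units within pairs at random preserves their joint law. We may therefore write
$$
U=M+\sum_p\varepsilon_pD_p,
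$$
where the $\varepsilon_p$ are independent uniform signs, independent of the pairs.

Let $S_k^2$ be the covariance matrix of the $a_i$ in stratum $k$, with divisor $N_k-1$. Then $I=\sum_kn_k(1-n_k/N_k)S_k^2$ and $E\Gamma=\frac12\sum_kn_kS_k^2$. Hence
$$
I/2\preceq E\Gamma\preceq I,\qquad \operatorname{cov}(M)=I-E\Gamma .
$$

Let $\mu$ spread mass $n_k$ uniformly over the ordered pairs of distinct units in stratum $k$, and let $\|\cdot\|_q$ be the norm of $L^q(\mu)$. For $y\in\mathbb C^d$, put $t_y(i,j)=|y\cdot a_i|+|y\cdot a_j|$. Then
$$
\|t_y\|_2\le C|y|,\qquad \|t_y\|_\infty\le2s|y|,\qquad \int(|a_i|^4+|a_j|^4)\,d\mu\le Cs^2d. \tag{1}
$$

Lemmas 1 and 2 hold for any admissible numbers of pairs in the strata.

**Lemma 1.** *For complex functions $b$ on pairs with $\|b\|_\infty<1/100$, the function $\Lambda(b)=\log E\exp\sum_pb(p)$ is analytic. If $\|b\|_\infty\le1/200$, $r\le4$ and $\sum_{j\le r}1/q_j=1$, then*
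$$
|D^r\Lambda(b)[b_1,\dots,b_r]|\le C\prod_j\|b_j\|_{q_j}.
$$

*Proof.* First consider one stratum. For a set $B$ of at least $2j$ units, let $Z_j(B)$ be the expectation of $\exp\sum_pb(p)$ when $j$ pairs are drawn from $B$. We claim that $Z_j(B)\ne0$, and that $|Z_j(B')/Z_j(B)-1|\le1/10$ whenever $B'$ arises from $B$ by exchanging one unit. This is clear for $j=0$.

Assume the claim for $j-1$. Any two sets $B\setminus\{u,v\}$ differ by at most two exchanges. So all the numbers $Z_{j-1}(B\setminus\{u,v\})$ are within $0.21|z_0|$ of one of them, $z_0\ne0$. Since
$$
Z_j(B)=\operatorname*{average}_{u\ne v}\ e^{b(u,v)}Z_{j-1}(B\setminus\{u,v\}),
$$
we have $|Z_j(B)|\ge|z_0|/2$. Exchanging $u$ for $u'$ affects only the pair containing $u$. Conditioning on that pair gives $|Z_j(B')-Z_j(B)|\le0.04\cdot1.21|z_0|$. This proves the claim.

The derivative of $Z_j(B)$ in direction $b_1$ is $j$ times the displayed average with an extra factor $b_1(u,v)$. Summing over the independent strata gives $|D\Lambda(b)[b_1]|\le C\|b_1\|_1$. Cauchy's estimates now give the stated bound for the exponents $(1,\infty,\dots,\infty)$. Symmetry and (F4) give the rest. ∎

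**Lemma 2.** *Let $D$ be any $\mathbb R^d$-valued function on pairs with $|D|\le s$. Suppose that $\Gamma=\sum_pD(p)D(p)^{\rm T}$ satisfies $\|E\Gamma\|\le2$. If $\Gamma'$ is $\Gamma$ or a conditional expectation of $\Gamma$, then*
$$
\operatorname{pr}(\|\Gamma'-E\Gamma\|>x)\le2\cdot9^de^{-cx^2/s^2}\qquad(0<x\le1).
$$

*Proof.* Let $y$ be a unit vector and $|\lambda|\le c/s^2$. Apply Taylor's theorem and Lemma 1 to $b=\lambda(y\cdot D)^2$:
$$
\log Ee^{\lambda y^{\rm T}(\Gamma-E\Gamma)y}\le C\lambda^2\int(y\cdot D)^4\,d\mu\le C\lambda^2s^2.
$$
By Jensen's inequality, the same bound holds for $\Gamma'$. Apply Chernoff's bound on a $1/4$-net of the unit sphere with at most $9^d$ points. ∎

In particular, the event $\Omega=\{I/4\preceq\Gamma\preceq2I\}$ satisfies $\operatorname{pr}(\Omega^c)\le e^{-c/s^2}$.

### A.2 A local limit theorem for the Gaussian mixture

Given the pairs, let $Y^\eta\sim\mathcal N(M,(1+\eta)\Gamma)$. We take $|\eta|\le C_0s^2\ell^2$, where $C_0$ is an absolute constant fixed in Section A.3.

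**Lemma 3.** *Let $f_0:\mathbb R^d\to(0,1]$ be even and log-concave, and let $0\le f\le f_0$. Then, for every $v\in\mathbb R^d$,*
$$
|Ef(Y^\eta)-Ef(G)|\le C\Delta\,Ef_0(G)+e^{-c/s^2}, \tag{2}
$$
$$
Ef_0(Y^\eta+v)\le Ce^{|v|}Ef_0(G)+e^{-c/s^2}. \tag{3}
$$

*Proof.* Write $Y=Y^\eta$.

**Step 1: the cumulant generating function.** For complex $z$ with $|z|\le c/s$,
$$
\Phi(z):=\log Ee^{z\cdot Y}=\Lambda(b_z),\qquad b_z(p)=z\cdot m_p+\tfrac12(1+\eta)(z\cdot D_p)^2 .
$$
The directional derivatives of $b_z$ satisfy $|\partial_yb_z|\le Ct_y$ and $|\partial_y\partial_{y'}b_z|\le Ct_yt_{y'}$, and higher derivatives vanish. The chain rule, Lemma 1 and Hölder's inequality give
$$
|D^r\Phi(z)[y_1,\dots,y_r]|\le C\prod_j\|t_{y_j}\|_{q_j}\qquad\Big(r\le4,\ \sum_j1/q_j=1\Big).
$$
Also $EY=0$ and $\operatorname{cov}(Y)=I+\eta E\Gamma$. Put
$$
\Psi(z)=\Phi(z)-\tfrac12z\cdot z,\qquad Q(z)=\|t_z\|_4^4+|\eta||z|^2.
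$$
Apply Taylor's theorem with the exponents $(2,4,4)$, $(4,4,4,4)$ and $(2,2,\infty)$, and use (1). We obtain, respectively,
$$
|\nabla\Psi|^2\le CQ,\qquad|\Psi(z)+\Psi(-z)|\le CQ(z),\qquad\|\nabla^2\Psi(z)\|\le C(s|z|+|\eta|).
$$

Multiply $\Psi$ by a smooth radial cutoff that equals one for $|z|\le c_1/s$ and zero for $|z|\ge2c_1/s$. Call the product $\Theta$, and regard it as a function of $z=w+i\xi\in\mathbb R^{2d}$. Where the cutoff varies, its first and second derivatives are $O(|z|^{-1})$ and $O(|z|^{-2})$. So, for small $c_1$,
$$
|\nabla\Theta|^2\le CQ,\qquad|\Theta(z)+\Theta(-z)|\le CQ(z),\qquad\|\nabla^2\Theta\|\le1/10. \tag{4}
$$
In particular, $|\Theta(z)|\le|z|^2/20$, and $Ee^{w\cdot Y}\le e^{|w|^2}$ for real $|w|\le c_1/s$.

**Step 2: Fourier inversion.** We claim that the law of $Y$ is within $e^{-c/s^2}$, in total variation, of the complex measure with density
$$
\tilde p(w)=(2\pi)^{-d}\int e^{-|z|^2/2+\Theta(z)}\,d\xi,\qquad z=w+i\xi .
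$$
On $\Omega$, the vector $Y$ is conditionally Gaussian with covariance at least $I/8$. The corresponding part of its law has density
$$
p(w)=(2\pi)^{-d}\int e^{-z\cdot w}E(e^{z\cdot Y};\Omega)\,d\xi .
$$
Let $|w|\le c_2/s$, with $c_2$ sufficiently small compared with $c_1$. There are two regions of integration.

- Where $|z|\le c_1/s$, removing the restriction to $\Omega$ changes the integrand by at most $e^{2|w|^2}\operatorname{pr}(\Omega^c)^{1/2}\le e^{-c/s^2}$. The integrand then equals that of $\tilde p$, because $-z\cdot w+z\cdot z/2=-|z|^2/2$.
- Where $|z|>c_1/s$, we have $|\xi|\ge c_1/(2s)$, and both integrands have modulus at most $e^{-|\xi|^2/16}$.

Balls of radius $O(1/s)$ have volume at most $e^{Cd\ell}$. Hence $\int_{|w|\le c_2/s}|p-\tilde p|\le e^{-c/s^2}$. Outside this ball, $|\tilde p|$ has mass at most $e^{-c/s^2}$. So does the law of $Y$, by the bound on $Ee^{w\cdot Y}$ and a net argument. The claim follows.

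**Step 3: the size of $\Theta$ under acceptance.** For $|\lambda|\le2$, let $E_\lambda$ denote expectation under the density on $\mathbb R^{2d}$ proportional to
$$
f_0(w)\exp\{-|z|^2/2+\lambda\operatorname{Re}\Theta(z)\},
$$
and let $\bar z_\lambda$ be its mean. By (4), fact (F2) applies with $\alpha=1/2$. In particular, linear functions of unit norm have bounded fourth central moments. By (1),
$$
E_\lambda Q\le C\big(\Delta^2+s^2|\bar z_\lambda|^4+|\eta||\bar z_\lambda|^2\big).
$$
By (F2) and (4),
$$
|d\bar z_\lambda/d\lambda|=|\operatorname{cov}_\lambda(z,\operatorname{Re}\Theta)|\le C(E_\lambda Q)^{1/2}.
$$
Since $f_0$ is even, $\bar z_0=0$. As long as $|\bar z_\lambda|\le1$, its derivative is at most $C\Delta$ in norm. Therefore, for all $|\lambda|\le2$,
$$
|\bar z_\lambda|\le C\Delta,\qquad E_\lambda Q\le C\Delta^2,\qquad \operatorname{var}_\lambda(\Theta)\le C\Delta^2.
$$
Symmetry and (4) give $|E_0\Theta|\le C\Delta^2$. Thus $E_0|\Theta|^2\le C\Delta^2$. The second derivative of $\log E_0e^{\lambda\operatorname{Re}\Theta}$ is $\operatorname{var}_\lambda(\operatorname{Re}\Theta)$, so $E_0e^{2\operatorname{Re}\Theta}\le C$.

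Now $|e^\Theta-1|\le|\Theta|(1+e^{\operatorname{Re}\Theta})$. By the Cauchy–Schwarz inequality,
$$
\int f_0|\tilde p-\varphi|\le Ef_0(G)\,E_0|e^\Theta-1|\le C\Delta\,Ef_0(G).
$$
Together with Step 2, this proves (2).

For (3), let
$$
F(v)=(2\pi)^{-d}\int f_0(w+v)e^{-|z|^2/2+\operatorname{Re}\Theta(z)}\,dz .
$$
This function dominates $\int f_0(w+v)|\tilde p(w)|\,dw$, and it is log-concave by (F1). We have $F(0)\le CEf_0(G)$ and
$$
|\nabla\log F(0)|=|E_1(w-\nabla_w\operatorname{Re}\Theta)|\le C\Delta\le1.
$$
Hence $F(v)\le F(0)e^{|v|}$, and (3) follows from Step 2. ∎

### A.3 Comparison for log-concave test functions

Let $\mathcal F_h$ be the class of log-concave functions $f:\mathbb R^d\to(0,1]$ for which $\log f$ is Lipschitz with constant $1/h$. It is closed under translation and, by (F1), under Gaussian convolution.

Suppose that a random vector $e$ satisfies $Ee^{y\cdot e}\le e^{\alpha|y|^2/2}$ for all $y$. Bounding $\log f$ by a supporting hyperplane gives
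$$
Ef(x+e)\le e^{\alpha/(2h^2)}f(x)\qquad(f\in\mathcal F_h). \tag{5}
$$

**Proposition 1.** *Let $h\ge s\ell$. Let $f,f_0\in\mathcal F_h$, with $f_0$ even and $f\le f_0$. Then*
$$
|Ef(U)-Ef(G)|\le C\{\Delta+(s\ell/h)^2\}Ef_0(G)+Ce^{-c/s^2}.
$$

*Proof.* Put $\epsilon=(s\ell/h)^2\le1$, $B=\sqrt{30\ell}$ and $\theta=C_1s^2\ell^2$, where $C_1$ is a large absolute constant. In Steps 1 and 2, $f$ is any member of $\mathcal F_h$, and we condition on a realization of the pairs in $\Omega$.

**Step 1: creating a small Gaussian component.** Keep each pair independently with probability $\theta$. By (F3), there is a set $\mathcal R$ of pairs such that $\Gamma_{\mathcal R}=\sum_{p\in\mathcal R}D_pD_p^{\rm T}$ satisfies
$$
\theta I/8\preceq\Gamma_{\mathcal R}\preceq4\theta I .
$$
Fix such a set. Since $\theta$ is small, $\Gamma-\Gamma_{\mathcal R}\succeq I/8$. Define
$$
\sigma_t^2=\frac{t+\theta/B^2}{32},\qquad q(t)=\frac{(1+B^2)s^2}{\sigma_t^2}\qquad(0\le t\le1).
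$$
For large $C_1$, we have $q\le1/2$ and $\int_0^1q\le Cs^2\ell^2$.

We use two interpolating paths, indexed by $\kappa=\pm1$. Let $T_0^-=\Gamma_{\mathcal R}/B^2$ and $T_0^+=(\pi/2)\Gamma_{\mathcal R}$, and put
$$
T_t^\kappa=T_0^\kappa+(\Gamma-\Gamma_{\mathcal R})\int_0^t\{1+\kappa q(u)\}\,du,
$$
$$
Y_t^\kappa=M+\sqrt{1-t}\sum_{p\notin\mathcal R}\varepsilon_pD_p+\mathcal N(0,T_t^\kappa).
$$
The Gaussian term is independent of the signs, and $T_t^\kappa\succeq2\sigma_t^2I$. We claim that
$$
Ef(Y_0^+)\le e^{C\epsilon}Ef(U),\qquad Ef(U)\le e^{C\epsilon+N^{-3}}Ef(Y_0^-). \tag{6}
$$

Let $\zeta_p$, $p\in\mathcal R$, be independent standard normal variables. For the first inequality, take $\varepsilon_p=\operatorname{sign}\zeta_p$. Given the signs, the variables $\sqrt{\pi/2}\,\zeta_p-\varepsilon_p$ are independent, centered and sub-Gaussian. So (5) applies with $\alpha=C\theta$.

For the second inequality, let $\bar\zeta_p$ be $\zeta_p/B$ clipped to $[-1,1]$. Given $\zeta_p$, draw $\varepsilon_p$ with mean $\bar\zeta_p$. These signs are independent and uniform. By (5), replacing $\varepsilon_p$ by $\bar\zeta_p$ for all $p\in\mathcal R$ costs a factor at most $e^{C\epsilon}$.

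It remains to remove the clipping. If $\log\psi$ is 1-Lipschitz, then
$$
E\psi(\bar\zeta_p)\le E\psi(\zeta_p/B)+e\,\psi(0)\operatorname{pr}(|\zeta_p|>B)\le(1+N^{-4})E\psi(\zeta_p/B).
$$
Since $|D_p|\le h$, we may apply this to each pair of $\mathcal R$ in turn. This proves (6).

At the other end of the paths, $\|T_1^\kappa-\Gamma\|\le Cs^2\ell^2$. Choose $\eta=C_0s^2\ell^2$ so that $(1-\eta)\Gamma\preceq T_1^\kappa\preceq(1+\eta)\Gamma$. By (5),
$$
Ef(Y_1^-)\le e^{C\epsilon}Ef(Y^{-\eta}),\qquad Ef(Y^\eta)\le e^{C\epsilon}Ef(Y_1^+). \tag{7}
$$

**Step 2: a differential inequality.** Fix $\kappa$ and $t<1$, and put $\alpha=\sqrt{1-t}$. Split the Gaussian term of $Y_t^\kappa$ into $\sigma_tG$ and an independent remainder. Let
$$
F=f*\mathcal N(0,T_t^\kappa-\sigma_t^2I),\qquad U_t=M+\alpha\sum_{p\notin\mathcal R}\varepsilon_pD_p+\sigma_tG.
$$
Write $\partial_p$ for the derivative along $D_p$, and ignore pairs with $D_p=0$. Differentiation gives
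$$
\frac d{dt}Ef(Y_t^\kappa)=\frac12\sum_{p\notin\mathcal R}E\big\{(1+\kappa q)\,\partial_p^2F(U_t)-\alpha^{-1}\varepsilon_p\,\partial_pF(U_t)\big\}.
$$

For $p\notin\mathcal R$, put $v_p=|D_p|^2/\sigma_t^2\le1/2$ and $\zeta_p=G\cdot D_p/|D_p|$. Then $U_t$ is the sum of $x_pD_p$ and a vector independent of $(\varepsilon_p,\zeta_p)$, where $x_p=\alpha\varepsilon_p+v_p^{-1/2}\zeta_p$. Let $\upsilon$ be an independent uniform variable on $[-1,1]$. For smooth $\psi$ with bounded derivative,
$$
\alpha^{-1}E\varepsilon_p\psi(x_p)=E\psi'(\alpha\upsilon+v_p^{-1/2}\zeta_p)=E\,r_p\psi'(x_p).
$$
Here $r_p$ is the ratio of the two densities, evaluated at $x_p$:
$$
r_p=\frac{E_\upsilon\{\cosh(\upsilon z_p)\,e^{\alpha^2v_p(1-\upsilon^2)/2}\}}{\cosh z_p},\qquad z_p=\alpha v_px_p .
$$
We have $1-z_p^2/2\le r_p\le1+v_p$ and $z_p^2\le2v_p(1+\zeta_p^2)$. Thus $|1-r_p|\le v_p(1+\zeta_p^2)$, and
$$
\kappa\frac d{dt}Ef(Y_t^\kappa)=\frac12\sum_{p\notin\mathcal R}E\,c_p\,\partial_p^2F(U_t),\qquad c_p=q+\kappa(1-r_p).
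$$
By the choice of $q$, we have $0\le c_p\le2q$ when $|\zeta_p|\le B$. In all cases, $|c_p|\le1+\zeta_p^2$.

The function $F$ belongs to $\mathcal F_h$. It is also the convolution of a positive function with $\mathcal N(0,\sigma_t^2I)$. These two facts give
$$
-v_pF\le\partial_p^2F\le(D_p\cdot\nabla F)^2/F,\qquad|\nabla F|\le F/h.
$$
In particular, $|\partial_p^2F|\le F$. On the terms with $|\zeta_p|\le B$, the coefficient $c_p$ is nonnegative, so we may use the upper bound on $\partial_p^2F$ together with $\Gamma\preceq2I$. This yields
$$
\kappa\frac d{dt}Ef(Y_t^\kappa)\le\frac{2q(t)}{h^2}Ef(Y_t^\kappa)+\sum_{p\notin\mathcal R}E\big\{(1+\zeta_p^2)1(|\zeta_p|>B)f(Y_t^\kappa)\big\}. \tag{8}
$$

**Step 3: controlling the remainder.** We now average over the pairs, on the event $\Omega$. Define
$$
A_\kappa=\sup_{t,v}\,e^{-|v|}E\{f_0(Y_t^\kappa+v);\Omega\}\le1,\qquad\rho=Ef_0(G)+e^{-c/s^2}.
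$$
Suppose that $f\in\mathcal F_h$ and $f\le f_0(\cdot+v)$.

The directions $\pm D_p/|D_p|$ occupy distinct places in a nonrandom list of at most $N^2$ unit vectors $y$, indexed by ordered pairs of units. For real $x$,
$$
(1+x^2)1(x>B)\le(1+B^2)e^{Bx-B^2}.
$$
Weighting by $e^{By\cdot G-B^2/2}$ translates $G$ by $By$, and $\sigma_t\le1$. So the sum in (8), averaged over $\Omega$, is at most
$$
N^2(1+B^2)e^{B-B^2/2}e^{|v|}A_\kappa\le N^{-3}e^{|v|}A_\kappa .
$$
Also $\int_0^1q/h^2\le C\epsilon$. Apply Gronwall's inequality, backward in time for $\kappa=-1$ and forward for $\kappa=+1$. With (6) and (7), this gives
$$
E\{f(Y_t^-);\Omega\}\le e^{C\epsilon}\big[Ef(Y^{-\eta})+N^{-3}e^{|v|}A_-\big], \tag{9}
$$
$$
E\{f(Y_t^+);\Omega\}\le e^{C\epsilon}\big[E\{f(U);\Omega\}+N^{-3}e^{|v|}A_+\big]. \tag{10}
$$

Take $f=f_0(\cdot+v)$ in (9). By (3), $A_-\le C\rho+CN^{-3}A_-$, and hence $A_-\le C\rho$. By (6), it follows that $E\{f_0(U+v);\Omega\}\le Ce^{|v|}\rho$. The same choice of $f$ in (10) then gives $A_+\le C\rho$.

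Finally, let $f\le f_0$ and $v=0$. Use (9) at $t=0$ with (6), and (10) at $t=1$ with (7). We obtain
$$
E\{f(U);\Omega\}\le Ef(Y^{-\eta})+C(\epsilon+N^{-3})\rho,
$$
$$
E\{f(Y^\eta);\Omega\}\le E\{f(U);\Omega\}+C(\epsilon+N^{-3})\rho .
$$
The proposition follows from (2), the bound on $\operatorname{pr}(\Omega^c)$, and $N^{-3}\le\Delta$. ∎

## B Proofs of the main results

### B.1 Proof of Theorem 1

A hard rule with $\omega(h)<1$ equals one on the centered ball of radius $h$. An $h$-soft rule is at least $e^{-1}$ on that ball. Since $h\ge s\ge\sqrt{d/N}$, we have $Eg(G)\ge e^{-Cd\ell}$. The term $e^{-c/s^2}$ in Proposition 1 is therefore at most $\Delta\,Eg(G)$.

For a convex set $A$, let $f_{A,h}=\exp\{-\operatorname{dist}(\cdot,A)/h\}$, taken to be zero if $A$ is empty. We have $3e^{-u}-2e^{-u/2}\le1$ for $u\ge0$, and the left side is negative for $u\ge1$. Hence
$$
3f_{A^{-h},h}-2f_{A^{-h},2h}\le1_A\le f_{A,h}. \tag{11}
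$$
The three functions $f$ in (11) lie between $1_{A^{-h}}$ and $f_{A,2h}$, and
$$
f_{A,2h}-1_{A^{-h}}=\int_0^\infty e^{-u}\,1_{A^{2uh}\setminus A^{-h}}\,du. \tag{12}
$$

*Hard rules.* Write $\omega=\omega(h)$. The signed distance to $\mathcal A$ is convex, so $u\mapsto\gamma(\mathcal A^u)$ is log-concave on $[-h,\infty)$ by (F1). Consequently,
$$
\gamma(\mathcal A^{uh})\le(1-\omega)^{-u}\gamma(\mathcal A)\qquad(u\ge0). \tag{13}
$$
In particular, $f_0=f_{\mathcal A,2h}$ satisfies $Ef_0(G)\le C\gamma(\mathcal A)$.

We next show that every slab $S$ of width $h$ satisfies
$$
\gamma(\mathcal A\cap S)\le C(\omega+h)\gamma(\mathcal A). \tag{14}
$$
The one-dimensional marginals of $L_g$ are even and log-concave, so it suffices to consider a centered slab. Put $j_0=\lceil(\omega+h)^{-1}\rceil$. Translate $\mathcal A\cap S$ along the normal of $S$ by $0,h,\dots,(j_0-1)h$. The translates have disjoint interiors and lie in $\mathcal A^{j_0h}$. Since $j_0h\le2$, each has Gaussian measure at least $c\,\gamma(\mathcal A\cap S)$. Thus (13) gives (14).

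Now take $A=\mathcal A\cap H$. The set $A^{2uh}\setminus A^{-h}$ is covered by $\mathcal A^{2uh}\setminus\mathcal A^{-h}$ together with the intersection of $\mathcal A$ and a slab of width $(2u+1)h$. By (13) and (14), the Gaussian integral of (12) is at most $C(\omega+h)\gamma(\mathcal A)$. Applying Proposition 1 to the three functions in (11) proves the result.

*Soft rules.* Put $h'=(s\ell)^{2/3}h^{1/3}\le h$, so that $(s\ell/h')^2=h'/h=(s\ell/h)^{2/3}$. Use (11) with $A=H$ and $h'$ in place of $h$, and multiply by $g$. The three products belong to $\mathcal F_{h'/2}$ and are bounded by $f_0=g$. So Proposition 1 applies to them.

Each one-dimensional marginal density $m$ of $L_g$ is maximal at zero and satisfies $m(x)\ge m(0)e^{-|x|/h-x^2/2}$. Hence $m\le C/h$. The Gaussian integral of $g$ times (12), with $h'$ in place of $h$, is therefore at most $C(h'/h)Eg(G)$. This completes the proof. ∎

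### B.2 Proof of Corollary 1

Put $r'=\min(r,\sqrt d)$. For $h<r'$, convexity gives $(1-h/r')\mathcal A\subset\mathcal A^{-h}$. A change of variables gives $\gamma(\lambda\mathcal A)\ge\lambda^d\gamma(\mathcal A)$ for $0<\lambda\le1$. Therefore $\omega(h)\le dh/r'$. Take $h=(s\ell)^{2/3}(r'/d)^{1/3}$. When $s\ell d/r'\le1$, each of the four error terms in Theorem 1 is at most $(s\ell d/r')^{2/3}$. ∎

### B.3 Proof of Theorem 2

Decreasing $h_n$ preserves softness and does not increase $\omega(h_n)$. We may therefore assume that $h_n\to0$.

**One stage.** Let $(U_0,U_1)$ be a centered stratified sample total from at most $N$ units, with summands of norm $O(s_n)$. Suppose that $U_1$ has dimension at most $J$ and
$$
\operatorname{cov}(U_1)=I,\qquad\operatorname{var}(U_0)=\sigma^2\le2,\qquad\operatorname{cov}(U_1,U_0)=\beta.
$$
Accept the draw with probability $g(U_1)$, where $g$ is $g_S$ or $g_T$. We claim that for each fixed $t$, uniformly over such totals,
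$$
E(e^{itU_0}\mid\text{acceptance})=e^{-t^2(\sigma^2-|\beta|^2)/2}\,Ee^{it\beta\cdot L_g}+o(1). \tag{15}
$$

To handle a possibly degenerate residual, let $\vartheta$ be $N^{-1/2}$ times a sum of $N$ further independent signs. It is a sample total from $N$ strata of size two, and $N^{-1/2}=O(s_n)$. The vector
$$
\Big(U_1,\ \frac{U_0-\beta\cdot U_1+\vartheta}{(\sigma^2-|\beta|^2+1)^{1/2}}\Big)
$$
has identity covariance and summands of norm $O(s_n)$. Apply Theorem 1 to it, letting the rule ignore the last coordinate. Given acceptance, $U_0+\vartheta$ is within $o(1)$, in Kolmogorov distance, of $\beta\cdot L_g+(\sigma^2-|\beta|^2+1)^{1/2}G_0$.

These laws are tight, because $\operatorname{cov}(L_g)\preceq I$ by (F2). So the difference of the characteristic functions tends to zero. Since $\vartheta$ remains independent after acceptance and $Ee^{it\vartheta}\to e^{-t^2/2}$, we obtain (15). Theorem 1 also shows that the acceptance probability is at least $e^{-CJ\ell}$.

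**Two stages.** Let $\tau_{\mathcal S}=E(\hat\tau\mid\mathcal S)$ under SRSE, and put
$$
U_S=\sqrt n(\tau_{\mathcal S}-\tau)/V_{\tau\tau}^{1/2},\qquad U_T=\sqrt n(\hat\tau-\tau_{\mathcal S})/V_{\tau\tau}^{1/2}.
$$
Their SRSE variances satisfy $\sigma_S^2+\sigma_T^2=1$. The vector $(U_S,\sqrt nV_{WW}^{-1/2}\hat\delta_W)$ is a stratified sample total. So (15) holds at the sampling stage with parameters $(\sigma_S^2,\beta_W)$.

Given $\mathcal S$, the vector $(U_T,\sqrt nV_{XX}^{-1/2}\hat\tau_X)$ is a centered total over the treated units. Its coefficient vectors $c_i$ do not depend on $\mathcal S$ before centering, and have norm $O(s_n)$. Its conditional covariance is
$$
\Sigma(\mathcal S)=\sum_k\frac{n_{k1}n_{k0}}{n_k}\,\widehat{\operatorname{cov}}_k(c),
$$
where $\widehat{\operatorname{cov}}_k$ is the sample covariance in stratum $k$. The blocks of $E\Sigma(\mathcal S)$ are $\sigma_T^2$, $\beta_X$ and $I$.

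A sample covariance is the conditional expectation, given the sample, of the average of $(c_i-c_j)(c_i-c_j)^{\rm T}/2$ over $\lfloor n_k/2\rfloor$ random disjoint pairs (Hoeffding, 1963). Also $n_{k1}n_{k0}/n_k\le\lfloor n_k/2\rfloor$. So Lemma 2 applies to $\Sigma(\mathcal S)$. After conditioning on acceptance of the sample,
$$
\operatorname{pr}\{\|\Sigma(\mathcal S)-E\Sigma(\mathcal S)\|>x\}\le Ce^{CJ\ell-cx^2/s_n^2}.
$$
By Condition 1(i), this tends to zero for some $x=x_n\to0$. Call a sample *good* if the deviation is at most $x_n$.

For a good sample, apply (15) conditionally, with $U_0=U_T$ and $U_1=\sqrt n\hat V_{XX}^{-1/2}\hat\tau_X$. The conditional variance is $\sigma_T^2+o(1)$. The conditional covariance vector is within $o(1)$ of $\beta_X$ in Euclidean norm. Since $\operatorname{cov}(L_{g_T})\preceq I$, uniformly over good samples,
$$
E(e^{itU_T}\mid\mathcal S,\text{acceptance})=e^{-t^2(\sigma_T^2-R_X^2)/2}\,Ee^{it\beta_X\cdot L_{g_T}}+o(1).
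$$
The leading term does not depend on $\mathcal S$. Multiplying by $e^{itU_S}$ and averaging over accepted samples gives $Ee^{it(U_S+U_T)}=Ee^{itT_n}+o(1)$. The sequence $T_n$ is tight, so Lévy's continuity theorem along subsequences completes the proof. ∎

### B.4 Proof of Corollary 2

The variable $T_n$ is a linear function, of unit norm, of a standard Gaussian vector reweighted by an even log-concave function. By (F1), its density relative to the standard normal is even and log-concave. That density is therefore nonincreasing in $|x|$, which proves the first assertion.

Under SRSE, each treatment arm is a stratified simple random sample of the population. Apply Lemma 2 as in Section B.3 to the contribution of each arm to $\hat V_{\tau\tau}/E\hat V_{\tau\tau}$. Since $E\hat V_{\tau\tau}\ge V_{\tau\tau}$, for fixed $0<x<1$ we get
$$
\operatorname{pr}\{\hat V_{\tau\tau}<(1-x)V_{\tau\tau}\}\le Ce^{-cx^2/s_n^2}.
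$$
On good samples, the SRSRR law has density at most $e^{CJ\ell}$ relative to SRSE. Hence this probability also tends to zero under SRSRR. The coverage statement follows from Theorem 2 and the first assertion. ∎

### B.5 Proof of Theorem 3

Constants in this proof may depend on $a$.

**The population.** Take strata $1,\dots,J$ of size $4m$, and a stratum $0$ of size $4mJ$. We will choose $m\sim n/(4J)$, so $m\to\infty$. Sample half of each stratum, and treat half of each stratum sample. In every stratum, give half of the units the label $x_i=1$ and the other half the label $x_i=-1$.

Let $\sigma_k^2$ be the SRSE variance of the sum of the sampled labels in stratum $k$, and let $u_k$ be that sum divided by $\sigma_k$. The variables $u_0,\dots,u_J$ are independent. For $j\ge1$, we have $\sigma_j^2=4m^2/(4m-1)$, and $u_j$ takes values in $\lambda\mathbb Z$, where $\lambda=2/\sigma_1\sim2/\sqrt m$.

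As a function of $m$, the ratio $a/\lambda$ has increments of order $m^{-1/2}$. We can therefore choose $m\sim n/(4J)$ so that the fractional part of $a/\lambda$ lies in $[0.84,0.86]$. For a small constant $c_1>0$, put
$$
T=(c_1\lambda J)^{1/2}\asymp(J^3/n)^{1/4},\qquad\varrho=\lambda/(10T).
$$

In stratum $0$, set $Y_i(1)=x_i$ and $Y_i(0)=-x_i$. Set all other outcomes to zero. Let covariate $j$ equal $x_i/\sigma_j$ in stratum $j$, equal $\varrho x_i/\sigma_0$ in stratum $0$, and vanish elsewhere. Then $\tau=0$ and, with $n$ now denoting the actual sample size,
$$
\sqrt n\,\hat\tau/V_{\tau\tau}^{1/2}=u_0,\qquad t_j=\frac{u_j+\varrho u_0}{\sqrt{1+\varrho^2}} .
$$
Since $J\varrho^2=\lambda/(100c_1)\to0$, the correlation matrix of the $t_j$ tends to the identity in operator norm. Also $R_W^2=J\varrho^2/(1+J\varrho^2)\to0$. The standardized contribution of each unit is $O(m^{-1/2})=O(\sqrt{J/n})$. This proves (i).

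**The accepted samples.** Since $\varrho^2/\lambda\to0$, for large $n$ we can write $a\sqrt{1+\varrho^2}=(k+\theta)\lambda$, with $k$ an integer and $\theta\in[0.8,0.9]$. Test $j$ passes exactly when
$$
|u_j/\lambda+u_0/(10T)|\le k+\theta .
$$

- If $|u_0|<T$, the passing values of $u_j/\lambda$ are exactly $-k,\dots,k$. Let $p_0$ be their total probability.
- If $2T\le u_0\le8T$, all these values pass, and so does $-k-1$.

For the hypergeometric probabilities, Stirling's formula gives
$$
\binom{2m}{m+j}^2\Big/\binom{4m}{2m}\ge cm^{-1/2}e^{-Cj^2/m}\qquad(|j|\le m/2).
$$
So the extra value $-k-1$ has probability at least $c\lambda$. The same bound with $mJ$ in place of $m$ gives $\operatorname{pr}(2T\le u_0\le8T)\ge ce^{-CT^2}$, because $T=o(\sqrt{mJ})$.

Given $u_0$, the $J$ tests are independent. Therefore
$$
\operatorname{pr}(|u_0|<T\mid\text{acceptance})\le\frac{p_0^J}{ce^{-CT^2}(p_0+c\lambda)^J}\le Ce^{(Cc_1-c)\lambda J}.
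$$
This tends to zero when $c_1$ is small, which proves (ii).

Finally, $V_{\tau\tau}\to1$, while $\hat V_{\tau\tau}\le4$ for every sample and assignment. The interval can cover $\tau$ only if $|u_0|$ is bounded by a constant. Since $T\to\infty$, assertion (iii) follows from (ii). ∎
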